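\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathbf{e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering for the supercritical Klein-Gordon equation]
{A Short Proof of Scattering for the Energy-Supercritical Cubic
Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao and Zheng proved that a solution of $u_{tt}-\Delta u+u+u^3=0$ in
dimension $d\geq5$ is global and scatters if it stays bounded in
$H^{s_c}\times H^{s_c-1}$, $s_c=\frac d2-1$. Their proof combines
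concentration compactness with Bulut's theorems for the cubic wave
equation. We give a self-contained proof that uses neither. If
scattering fails, a single weak limit produces a nonzero solution that
emits no radiation forward in time. An energy identity and the Morawetz
inequality show that this solution vanishes.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Klein-Gordon equation; scattering; energy
supercritical; nonradiative solution; Morawetz inequality.}\\
{\small {\bf AMS Classification:} 35L71, 35P25, 35B40.}
\end{minipage}
\end{center}

\section{Introduction}

We consider real-valued solutions of
\begin{equation}\label{kg}
\begin{cases}
\ddot u-\Delta u+u+u^3=0,\qquad (t,x)\in\R\times\R^d,\quad d\geq5,\\
(u,\dot u)(0)=(u_0,u_1)\in H^{s_c}(\R^d)\times H^{s_c-1}(\R^d),
\end{cases}
\end{equation}
where $s_c=\frac d2-1$. The associated energy is
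\[
E=\int_{\R^d}\Big(\tfrac12\dot u^2+\tfrac12|\nabla u|^2+\tfrac12u^2
+\tfrac14u^4\Big)dx .
\]
The rescaling $u\mapsto m\,u(mt,mx)$ preserves the norm of
$\dot H^{s_c}\times\dot H^{s_c-1}$ and turns \eqref{kg} into
\begin{equation}\label{kgm}
\ddot u-\Delta u+m^2u+u^3=0 .
\end{equation}
Since $s_c>1$, the energy does not control the invariant norm. At small
scales one meets the wave equation, which is the case $m=0$.

Scattering for defocusing Klein-Gordon equations goes back to Morawetz
and Strauss \cite{MS}. In the energy space it is due to Brenner
\cite{Br} and Ginibre and Velo \cite{GV} for subcritical powers, and to
Nakanishi \cite{Na} for the critical power. Ibrahim, Masmoudi and
Nakanishi \cite{IMN} adapted the concentration compactness method of
Kenig and Merle \cite{KM08} to these equations.

For energy-supercritical wave equations, scattering under an a priori
bound on the critical norm was first obtained by Kenig and Merle
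\cite{KM11}, for radial solutions in $\R^3$. Killip and Visan
\cite{KV11} treated nonradial solutions in $\R^3$. Bulut treated the
cubic equation, for $d\geq6$ in \cite{Bu12} and for $d=5$ in
\cite{Bu15}. Miao and Zheng \cite{MZ} then proved the corresponding
result for \eqref{kg}. They construct a minimal nonscattering solution
from the profile decomposition of \cite{IMN} and a stability theory, and
they quote \cite{Bu12,Bu15} to discard profiles whose scale tends to
zero. The full proof thus contains a second concentration compactness
argument, for the wave equation, followed by the exclusion of three
blowup scenarios.

Our purpose is to replace this whole chain by one direct argument. To
state the result, put
\[
r=\frac{2(d+1)}{d-1},\qquad \rho=\frac{d-3}2,\qquad
W(J)=L^r\big(J;B^\rho_{r,2}(\R^d)\big),\qquad
\omega_m=(m^2-\Delta)^{1/2}.
\]

\begin{definition}[Solution]
Let $I\ni0$ be an interval. We call $u:I\times\R^d\to\R$ a solution of
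\eqref{kg} if $(u,\dot u)\in C(I;H^{s_c}\times H^{s_c-1})$, if
$u\in W(J)$ for all compact $J\subset I$, and if
\[
u(t)=\cos(t\omega_1)u_0+\frac{\sin(t\omega_1)}{\omega_1}u_1
-\int_0^t\frac{\sin((t-s)\omega_1)}{\omega_1}u^3(s)\,ds,\qquad t\in I.
\]
It has maximal lifespan if it is not the restriction of a solution on a
larger interval.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{MZ}}]\label{main}
Let $d\geq5$, and let $u:I\times\R^d\to\R$ be a maximal-lifespan
solution of \eqref{kg} such that, for some $0<A<\infty$,
\begin{equation}\label{bound}
\sup_{t\in I}\|(u,\dot u)(t)\|_{H^{s_c}\times H^{s_c-1}}\leq A .
\end{equation}
Then $I=\R$ and $u$ scatters: there are solutions $v_\pm$ of
$\ddot v-\Delta v+v=0$ with data in $H^{s_c}\times H^{s_c-1}$ such that
\[
\lim_{t\to\pm\infty}
\|(u,\dot u)(t)-(v_\pm,\dot v_\pm)(t)\|_{H^{s_c}\times H^{s_c-1}}=0 .
\]
\end{theorem}

\noindent{\bf Outline of the proof.}
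Write $u=v+w$, where $v$ is the free wave that $u$ approaches weakly as
$t\to\sup I$. If $u$ does not scatter, then $w$ concentrates at times
arbitrarily close to $\sup I$. We rescale at the \emph{lowest} frequency
at which this still happens, and take a weak limit. The limit $U$ is a
nonzero weak solution of \eqref{kgm} on $[0,\infty)$, for some $m\geq0$.
It equals its own Duhamel integral from $+\infty$, and it is small at
low frequencies. Finite-time blowup and failure of scattering at infinite
time are both covered by this construction.

These two properties imply $U^3\in L^\infty_tL^1_x$. From this we show
that the free wave $R$ which agrees at time $T$ with the low frequencies
of $U$ decays integrably in $L^\infty_x$, backward in time. Hence the
free energy of the difference between $U$ and $R$, plus the potential
energy of $U$, changes by a bounded amount on $[0,T]$. Letting
$T\to\infty$ shows that $U$ has finite energy. The Morawetz inequality
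then supplies times $T$ at which the same identity shows that the energy
is zero.

No profile decomposition, stability theory, minimal solution or
precompact orbit is needed, and no theorem about a nonlinear equation is
quoted. Apart from textbook analysis, we use only the linear estimates in
Lemmas \ref{disp} and \ref{str}.

Several ingredients have earlier sources. The splitting $u=v+w$ is the
one used by Tao \cite{Tao} for Schr\"odinger equations. Rescaling to a
Liouville theorem under a critical bound is the scheme of Escauriaza,
Seregin and \v Sver\'ak \cite{ESS}. Lemma \ref{Lp} is a version of the
low-frequency bootstrap for almost periodic solutions in
\cite{KV10,KV11,Bu12,Bu15}. Those papers go on to use the double Duhamel
argument of \cite{CKSTT,Tao}, which needs both time directions. Our
one-sided substitute \eqref{identity} is a modified energy of the kind
used for random data by Oh and Pocovnicu \cite{OP}. For $d=5$ we use the
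energy flux through light cones, as do \cite{KV11,Bu15}, but we need no
subluminality theorem. Averaged flux bounds like Lemma \ref{flux} appear
in Bringmann \cite{Bri}, and the multiplier is Alinhac's ghost weight
\cite{Al}.

\begin{remark}
The method of \cite{MZ} also bounds $\|u\|_{W(\R)}$ by a function of $A$
alone. This is not part of the statement of the theorem, and we do not
prove it.
\end{remark}

Section 2 contains the linear and nonlinear estimates. We construct $U$
in Section 3, prove its decay in Section 4, and show that it vanishes in
Section 5.

We close with notation. We write $\|\cdot\|_\ell$ for the norm of
$L^\ell(\R^d)$, $\ell'$ for the conjugate exponent, $(\cdot,\cdot)$ for
the $L^2$ pairing, and $\jb x=(1+|x|^2)^{1/2}$. The letters $K,M,N$
denote elements of $2^{\mathbb Z}$. Fix a smooth radial
$0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for
$|\xi|\geq2$. Let $P_{\leq N}$ have symbol $\chi(\xi/N)$, and let
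$P_N=P_{\leq N}-P_{\leq N/2}$ and $P_{>N}=1-P_{\leq N}$. Since $\rho>0$,
\[
\|f\|_{B^\rho_{\ell,2}}\simeq\|f\|_\ell+
\Big(\sum_NN^{2\rho}\|P_Nf\|_\ell^2\Big)^{1/2}.
\]
We freely use Bernstein's inequalities and the embeddings
$\dot H^{s_c}\subset L^d$ and $\dot H^{s_c-1}\subset L^{d/2}$. When the
mass is $m$ we set $\vec u=\omega_mu-i\dot u$, so that \eqref{kgm} reads
\begin{equation}\label{first}
\partial_t\vec u=i\omega_m\vec u+iu^3 .
\end{equation}
For $m=1$, \eqref{bound} says that $\|\vec u(t)\|_{H^{s_c-1}}\leq A$.
Finally,
\[
S(J)=L^{d+1}(J\times\R^d),\quad W^*(J)=L^{r'}(J;B^\rho_{r',2}),\quad
q=\frac{2d}{d-3},\quad \gamma=\frac d3-1 .
\]
Note that $d/q=\rho$ and $q\leq5$.

\section{Preliminaries}

\subsection{Dispersive and Strichartz estimates}

\begin{lemma}[Dispersive estimates]\label{disp}
\ \begin{enumerate}
\item[(i)] If $0\leq m\leq\Lambda N$, then
$\|e^{it\omega_m}P_Nf\|_\infty\lesssim_\Lambda
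N^d\jb{Nt}^{-\frac{d-1}2}\|f\|_1$.
\item[(ii)] If $m>0$, then
$\|e^{it\omega_m}P_{\leq N}f\|_\infty\lesssim_{m,N}
\jb t^{-\frac d2}\|f\|_1$.
\item[(iii)] The convolution kernel of $e^{it\omega_0}P_N$ is bounded by
\[
CN^d\jb{Nt}^{-\frac{d-1}2}\jb{N(|x|-|t|)}^{-2}.
\]
\end{enumerate}
\end{lemma}

These are the classical stationary phase bounds; see \cite{Br,GV} and
\cite[Chapter VIII]{St}. Indeed, scaling reduces them to $N=1$. The
Hessian of $(m^2+|\xi|^2)^{1/2}$ has $d-1$ eigenvalues equal to
$(m^2+|\xi|^2)^{-1/2}$, and is nondegenerate when $m>0$. This gives (i)
and (ii). For (iii), use polar coordinates and the asymptotics of the
Fourier transform of the sphere. Radial integration by parts bounds the
kernel by $C_k\jb x^{-(d-1)/2}\jb{|x|-|t|}^{-k}$ for every $k$, and
$\jb t\lesssim\jb x\jb{|x|-|t|}$.

Interpolate (i) with the $L^2$ bound. Since $1-\frac2q=\frac3d$ and
$\frac{3(d-1)}{2d}\geq\frac65$, we obtain an integrable decay rate:
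\begin{equation}\label{dispq}
\|e^{it\omega_m}P_Nf\|_q\lesssim_\Lambda
N^3\jb{Nt}^{-6/5}\|P_Nf\|_{q'},\qquad 0\leq m\leq\Lambda N .
\end{equation}

\begin{lemma}[Strichartz estimate \cite{Str,Br,GV}]\label{str}
If $\ddot u-\Delta u+u=F$ on an interval $J\ni t_0$, then
\[
\|u\|_{W(J)}+\|\vec u\|_{L^\infty(J;H^{s_c-1})}
\lesssim\|\vec u(t_0)\|_{H^{s_c-1}}+\|F\|_{W^*(J)} .
\]
\end{lemma}

\subsection{Nonlinear estimates and local theory}
The first estimate below is a refined Sobolev inequality as in
\cite{GMO}, proved by Hedberg's pointwise method \cite{He}.

\begin{lemma}\label{nl}
Let $\theta=\frac2{d-1}$. If $\|P_Nf(t)\|_\infty\leq\eta N$ for all $N$
and all $t\in J$, then
\begin{equation}\label{refined}
\|f\|_{S(J)}\lesssim\eta^{1-\theta}\|f\|_{W(J)}^\theta .
\end{equation}
Moreover, for any $f_1,f_2,f_3$,
\begin{equation}\label{tri}
\|f_1f_2f_3\|_{W^*(J)}\lesssim
\sum_{j=1}^3\|f_j\|_{W(J)}\prod_{k\neq j}\|f_k\|_{S(J)} .
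\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sup_NN^\rho|P_Nf|$. Since $r\geq2$, we have
$\|g\|_{L^r(J\times\R^d)}\lesssim\|f\|_{W(J)}$. As $\theta=1/(1+\rho)$,
\[
|f|\leq\sum_N\min\{\eta N,N^{-\rho}g\}\lesssim\eta^{1-\theta}g^\theta .
\]
Now \eqref{refined} follows from $(d+1)\theta=r$.

The operator $P_N$ annihilates $\prod_jP_{\leq N/16}f_j$. Subtract this
product and use H\"older's inequality with
$\frac1{r'}=\frac1r+\frac2{d+1}$ to get
\[
N^\rho\|P_N(f_1f_2f_3)\|_{r'}\lesssim\sum_j\sum_{M>N/16}
\Big(\frac NM\Big)^\rho M^\rho\|P_Mf_j\|_r\prod_{k\neq j}\|f_k\|_{d+1}.
\]
Young's inequality in $N$ and H\"older's inequality in $t$ give
\eqref{tri}. The $L^{r'}$ part of the Besov norm needs only H\"older's
inequality.
\end{proof}

Since $\|P_Nf\|_\infty\lesssim N\|f\|_{\dot H^{s_c}}$, estimate
\eqref{refined} gives
\begin{equation}\label{SW}
\|f\|_{S(J)}\lesssim\|f\|_{W(J)}+\|f\|_{L^\infty(J;H^{s_c})}.
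\end{equation}

\begin{lemma}[Continuation]\label{cont}
Let $u$ be as in Theorem \ref{main}, and let $T_+=\sup I$. Then
$T_+\notin I$. If $\|u\|_{W([0,T_+))}<\infty$, then $T_+=\infty$ and $u$
scatters as $t\to+\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{str}, \eqref{tri} and \eqref{SW}, the Duhamel term is a
bounded trilinear map on $W(J)\cap S(J)$, uniformly in $J$. A given free
solution is small in this space when $J$ is short. So the contraction
principle solves the equation locally from any data in
$H^{s_c}\times H^{s_c-1}$. Continuity in time follows from
\[
\|e^{-it'\omega_1}\vec u(t')-e^{-it\omega_1}\vec u(t)\|_{H^{s_c-1}}
\lesssim\|u^3\|_{W^*([t,t'])}.
\]
Hence $T_+\notin I$. If $u\in W([0,T_+))$, then $u^3\in W^*([0,T_+))$ by
\eqref{bound}, \eqref{SW} and \eqref{tri}. The last display then shows
that $e^{-it\omega_1}\vec u(t)$ converges in $H^{s_c-1}$ as $t\to T_+$.
If $T_+$ were finite, we could continue $u$ past $T_+$. So $T_+=\infty$,
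and the convergence is scattering.
\end{proof}

The next estimate is at a fixed time. Set
\[
\kappa(N,M)=\min\big\{(M/N)^{1/4},(N/M)^\gamma\big\}.
\]

\begin{lemma}\label{cubic}
Let $\|f\|_{\dot H^{s_c}}\leq B$ and $b_M=M^\gamma\|P_Mf\|_3$. Then
$b_M\lesssim B$, and
\begin{equation}\label{cub}
N^\rho\|P_N(f^3)\|_{q'}\lesssim_B
\Big(\sum_M\kappa(N,M)b_M\Big)^2\lesssim_B1 .
\end{equation}
\end{lemma}

\begin{proof}
Bernstein's inequality gives $b_M\lesssim B$, so the sum $\beta$ in
\eqref{cub} is $O(B)$. Let $g=P_{\leq N/16}f$ and $h=f-g$. Since
$\|P_Mf\|_{4d/3}\lesssim M^{1/4}b_M$, we have
\[
\|g\|_{4d/3}\lesssim N^{1/4}\beta,\qquad
\|h\|_3\lesssim N^{-\gamma}\beta,\qquad
\|h\|_2\lesssim BN^{-s_c}.
\]
Now $P_N(f^3)=P_N(f^3-g^3)$. Splitting according to whether $|h|>|g|$,
write $f^3-g^3=G+H$ with $|G|\leq7|h|^3$ and $|H|\leq7|h||g|^2$. As
$\frac1{q'}=\frac12+\frac3{2d}$,
\begin{align*}
\|P_N(f^3)\|_{q'}&\lesssim N^\rho\|G\|_1+\|H\|_{q'}\\
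&\lesssim N^\rho\|h\|_3^3+\|h\|_2\|g\|_{4d/3}^2
\lesssim N^{-\rho}(\beta^3+B\beta^2).\qedhere
\end{align*}
\end{proof}

\section{Extraction of a nonradiative solution}

\begin{definition}\label{class}
Let $m\geq0$ and $B,\eta>0$. The class $\mathcal N(m,B,\eta)$ consists
of the real distributional solutions $U$ of \eqref{kgm} such that
$(U,\dot U)$ is weakly continuous from $[0,\infty)$ to
$\dot H^{s_c}\times\dot H^{s_c-1}$ and the following hold.
\begin{enumerate}
\item[(a)] $\|\vec U(t)\|_{\dot H^{s_c-1}}\leq B$ for $t\geq0$. If
$m>0$, then also $\sup_t\|\vec U(t)\|_2<\infty$.
\item[(b)] For all $N$ and all $t\geq0$,
\begin{equation}\label{norad}
P_N\vec U(t)=-i\int_t^\infty e^{i(t-s)\omega_m}P_N(U^3)(s)\,ds .
\end{equation}
\item[(c)] $\|P_NU(t)\|_\infty\leq\eta N$ for all $N<1$ and all $t\geq0$.
\end{enumerate}
\end{definition}

By \eqref{dispq} and \eqref{cub}, the integral in \eqref{norad}
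converges absolutely in $L^q$.

\begin{proposition}\label{extract}
There is $\eta_0(A)>0$ with the following property. Let $u$ be as in
Theorem \ref{main}, with $\|u\|_{W([0,T_+))}=\infty$, and let
$0<\eta\leq\eta_0(A)$. Then $\mathcal N(m,2A,\eta)$ contains a nonzero
element for some $m\geq0$.
\end{proposition}

\begin{proof}
{\bf Step 1: removing the radiation.}
Let $\phi$ be a weak limit in $H^{s_c-1}$ of $e^{-it\omega_1}\vec u(t)$
along some sequence $t\to T_+$. Define the free solution $v$ by
$\vec v(t)=e^{it\omega_1}\phi$, and let $w=u-v$. Then
$\|\vec w(t)\|_{H^{s_c-1}}\leq2A$. Passing to the limit in Duhamel's
formula gives
\begin{equation}\label{wduh}
P_N\vec w(t)=-i\int_t^{T_+}e^{i(t-s)\omega_1}P_N(u^3)(s)\,ds ,
\end{equation}
where the integral again converges absolutely in $L^q$.

{\bf Step 2: the lowest concentrating frequency.}
We claim that for every $\tau\in[0,T_+)$ the set
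\[
\Sigma(\tau)=\big\{N:\ \|P_Nw(t)\|_\infty>\eta N
\text{ for some }t\in[\tau,T_+)\big\}
\]
is nonempty. Suppose it is empty. Increasing $\tau$, we may assume that
$\|v\|_{S([\tau,T_+))}\leq\eta$. The function
$X(t)=\|u\|_{W([\tau,t])}$ is continuous and vanishes at $\tau$. By Lemma
\ref{str}, \eqref{tri}, and \eqref{refined} applied to $w$,
\[
X\leq CA+CX\big(\eta+\eta^{1-\theta}(X+A)^\theta\big)^2 .
\]
If $\eta_0(A)$ is small, $X$ can never equal $2CA$. So $X$ is bounded,
contrary to the hypothesis. This proves the claim.

Since $\|P_Nw\|_\infty\lesssim N^{d/2}\|w\|_2\lesssim N^{d/2}A$, the set
$\Sigma(\tau)$ has a least element. Take $\tau_n\uparrow T_+$, let
$N_n=\min\Sigma(\tau_n)$, and choose $t_n\in[\tau_n,T_+)$ and $x_n$ with
\[
|P_{N_n}w(t_n,x_n)|>\eta N_n .
\]
The numbers $m_n=1/N_n$ are nonincreasing, so they converge to some
$m\geq0$. If $T_+<\infty$, then \eqref{wduh} and Bernstein's inequality
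show that $\|P_Nw(t)\|_\infty\to0$ as $t\to T_+$ for each $N$, so that
$N_n\to\infty$. Thus in all cases
\begin{equation}\label{escape}
m_n\to0\qquad\text{or}\qquad t_n\to\infty .
\end{equation}

{\bf Step 3: rescaling.}
Set $u,v,w$ equal to zero for $t\geq T_+$. For $t\geq0$ let
\[
w_n(t,x)=m_nw(t_n+m_nt,x_n+m_nx),\qquad
\vec w_n(t,x)=m_n^2\vec w(t_n+m_nt,x_n+m_nx),
\]
and define $u_n,v_n$ in the same way as $w_n$. Then
$w_n=\re\omega_{m_n}^{-1}\vec w_n$, and
\[
\|\vec w_n(t)\|_{\dot H^{s_c-1}}\leq2A,\qquad
\|u_n(t)\|_{\dot H^{s_c}}\leq A .
\]
If $m>0$, then $\vec w_n(t)$ is also uniformly bounded in $L^2$. By the
choice of $N_n$,
\begin{equation}\label{bubble}
|P_1w_n(0,0)|>\eta,\qquad
\|P_Nw_n(t)\|_\infty\leq\eta N\quad(N<1,\ t\geq0).
\end{equation}
Let $\mathcal S_0$ be the space of functions $\varphi$ with
$\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$. For
$\varphi\in\mathcal S_0$ and all $t\geq0$, \eqref{wduh} becomes
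\begin{equation}\label{tested}
(\vec w_n(t),\varphi)=-i\int_t^\infty
\big(u_n^3(s),e^{i(s-t)\omega_{m_n}}\varphi\big)\,ds .
\end{equation}
By \eqref{dispq} and \eqref{cub}, the integrand is at most
$C\jb{s-t}^{-6/5}$, with $C$ independent of $n$.

{\bf Step 4: the limit.}
The derivative of \eqref{tested} in $t$ is
$i(\vec w_n,\omega_{m_n}\varphi)+i(u_n^3,\varphi)$, which is bounded
uniformly in $n$ and $t$. By the Arzel\`a-Ascoli theorem and a diagonal
argument, along a subsequence
$\vec w_n(t)\rightharpoonup\vec U(t)$ in $\dot H^{s_c-1}$ for every
$t\geq0$, where $\vec U$ is weakly continuous. Put
$U=\re\omega_m^{-1}\vec U$. Then $w_n(t)\rightharpoonup U(t)$ in
$\dot H^{s_c}$, and so $w_n(t)\to U(t)$ in $L^3_{\rm loc}$ by Rellich's
theorem.

Also $v_n(t)\to0$ in $L^3_{\rm loc}$. Indeed, if $\phi\in\mathcal S_0$,
then $\|v_n(t)\|_\infty\lesssim m_n\jb{t_n}^{-d/2}\to0$ by Lemma
\ref{disp}(ii) and \eqref{escape}. The general case follows by density,
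since $\|v_n(t)\|_d\lesssim\|\phi\|_{H^{s_c-1}}$.

Hence, for each $s$, $u_n^3(s)\to U^3(s)$ in $L^1_{\rm loc}$, and so
weakly in $L^{d/3}$. Moreover
$e^{i(s-t)\omega_{m_n}}\varphi\to e^{i(s-t)\omega_m}\varphi$ in the
Schwartz space. Dominated convergence in \eqref{tested} now gives
\eqref{norad}. Differentiating, we get \eqref{first} tested against
$\mathcal S_0$. Its real and imaginary parts are $\dot U=-\im\vec U$ and
\eqref{kgm}. These extend to all test functions, because $\mathcal S_0$
is dense in the Sobolev spaces based on $L^\ell$, $1<\ell<\infty$.
Property (a) follows from weak lower semicontinuity. Finally,
\eqref{bubble} gives (c) and $|P_1U(0,0)|\geq\eta$.
\end{proof}

\section{Decay of nonradiative solutions}

\subsection{Additional integrability}

\begin{lemma}\label{Lp}
There is $\eta_1(B)>0$ such that, if $\eta\leq\eta_1(B)$ and
$U\in\mathcal N(m,B,\eta)$, then $\sup_{t\geq0}\|U(t)\|_p<\infty$ for
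some $p\in[2,3)$.
\end{lemma}

\begin{proof}
For $m>0$ take $p=2$, by (a). Let $m=0$. All constants in this proof
depend only on $B$ and $d$. Define the bounded sequences
\[
b_N=N^\gamma\sup_{t\geq0}\|P_NU(t)\|_3,\qquad
c_N=\sup_M\kappa(N,M)^{19/20}b_M .
\]
Then $\sum_M\kappa(N,M)b_M\lesssim c_N$. By \eqref{norad},
\eqref{dispq} and \eqref{cub},
\[
\|P_NU(t)\|_q\lesssim N\sup_{s\geq0}\|P_N(U^3)(s)\|_{q'}
\lesssim N^{1-d/q}c_N^2 .
\]
Since $q\leq5$, Bernstein's inequality gives
$\|P_NU\|_5\lesssim N^{1-d/5}c_N^2$. We also have
$\|P_NU\|_2\lesssim N^{1-d/2}$. The inequalities
$\|f\|_3\leq\|f\|_2^{4/9}\|f\|_5^{5/9}$ and
$\|f\|_3\leq\|f\|_2^{2/3}\|f\|_\infty^{1/3}$, together with (c), yield
\begin{equation}\label{super}
b_N\lesssim c_N^{10/9}\quad\text{for all }N,\qquad
b_N\lesssim\eta^{1/3}\quad\text{for }N<1 .
\end{equation}
So, if $\eta_1(B)$ is small, then for $M<1$
\[
b_M=b_M^{1/10}b_M^{9/10}\leq C\eta^{1/30}c_M\leq\tfrac12c_M .
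\]
Since $\kappa(N,M)\kappa(M,K)\leq\kappa(N,K)$, we have
$\kappa(N,M)^{19/20}c_M\leq c_N$. Separating $M<1$ from $M\geq1$ in the
definition of $c_N$, we find
\[
c_N\leq\max\big\{\tfrac12c_N,\ CN^{19\gamma/20}\big\}.
\]
Hence $c_N\lesssim N^{19\gamma/20}$. By \eqref{super},
$b_N\lesssim N^{19\gamma/18}$, that is,
$\|P_NU\|_3\lesssim N^{\gamma/18}$. Interpolating with the $L^2$ bound,
we see that $\sum_{N\leq1}\|P_NU\|_p\lesssim1$ for $p<3$ close to $3$.
The remaining part $P_{>1}U$ is bounded in $L^2\cap L^d$.
\end{proof}

From now on we fix $U\in\mathcal N(m,B,\eta)$ with $\eta\leq\eta_1(B)$,
write $\omega=\omega_m$, and let constants depend on $U$. Define
$\alpha\in(0,1)$ by
\begin{equation}\label{alpha}
3=4\alpha+p(1-\alpha).
\end{equation}
We know that $U(t)$ is bounded in $L^p\cap L^d$, that $U^3(t)$ is bounded
in $L^1\cap L^{d/3}$, and that $\nabla_{t,x}U(t)$ is bounded in
$L^{d/2}$. In particular $P_{\leq M}(U^3)$ is bounded in $L^2$.
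Subtracting \eqref{norad} at two times and summing over $N\leq M$ gives
\begin{equation}\label{duhM}
P_{\leq M}\vec U(t)=e^{i(t-t')\omega}P_{\leq M}\vec U(t')
-i\int_t^{t'}e^{i(t-s)\omega}P_{\leq M}(U^3)(s)\,ds .
\end{equation}

\subsection{Energy flux}
Although $U$ is only a weak solution, the usual multiplier identities
hold. Indeed, $U_K=P_{\leq K}U$ is smooth in $x$ and solves \eqref{kgm}
with right-hand side $F_K=U_K^3-P_{\leq K}(U^3)$. As $K\to\infty$,
$F_K(t)\to0$ in $L^1\cap L^{d/3}$, boundedly in $t$. Since $d\geq5$, the
exponents conjugate to $d$ and $d/2$ lie in $[1,d/3]$. Hence, on bounded
time intervals,
\begin{equation}\label{moll}
\iint|F_K|\big(|U_K|+|\nabla_{t,x}U_K|\big)\,dx\,dt\longrightarrow0 .
\end{equation}
Let $\en=\frac12(\dot U^2+|\nabla U|^2+m^2U^2)+\frac14U^4$. Multiply the
equation for $U_K$ by $\psi\dot U_K$, where $\psi(t,x)$ is Lipschitz with
bounded support in $x$, and let $K\to\infty$. This gives
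\begin{equation}\label{local}
\Big[\int\psi\,\en\,dx\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int
\big(\dot\psi\,\en-\dot U\,\nabla U\cdot\nabla\psi\big)\,dx\,dt .
\end{equation}

The next lemma is needed only for the wave equation in dimension five,
where the dispersive estimate alone misses Proposition \ref{decay} by an
endpoint.

\begin{lemma}\label{flux}
Let $d=5$ and $m=0$. For $L\geq1$, $t_0\geq-L$ and $x_0\in\R^5$, put
\[
J_\ell=\int_L^{2L}\!\!\int_{\R^5}
\frac{|U(t_0+\sigma,x_0+y)|^\ell}{\jb{\sigma-|y|}^2}\,dy\,d\sigma .
\]
Then $J_3\lesssim L^{1-4\alpha/9}$, uniformly in $t_0$ and $x_0$.
\end{lemma}

\begin{proof}
Since $U^3$ is bounded in $L^1$, \eqref{norad} and Lemma \ref{disp}(i)
give $\|P_N\vec U\|_\infty\lesssim N^4$. Hence
$\|P_{\leq N}\nabla_{t,x}U\|_\infty\lesssim N^4$, while
$\|P_{>N}\nabla_{t,x}U\|_2^2\lesssim N^{-1}$ by (a). Taking
$N\simeq L^{-5/9}$, we get
\begin{equation}\label{ball}
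\sup_{t\geq0}\int_{|y|\leq6L}\en(t,x_0+y)\,dy
\lesssim L^5N^8+N^{-1}+1\lesssim L^{5/9}.
\end{equation}
In the coordinates $(\sigma,y)$, apply \eqref{local} on $[L,2L]$ with
\[
\psi=\chi\big(y/(3L)\big)\arctan(\sigma-|y|).
\]
The boundary terms and the term containing $\nabla\chi$ are
$O(L^{5/9})$ by \eqref{ball}. The remaining integrand is
\[
\frac{\chi(y/(3L))}{\jb{\sigma-|y|}^2}
\Big(\en+\dot U\,\frac y{|y|}\cdot\nabla U\Big)
\geq\frac{\chi(y/(3L))}{\jb{\sigma-|y|}^2}\,\frac{U^4}4 .
\]
So the region $|y|\leq3L$ contributes $O(L^{5/9})$ to $J_4$. The region
$|y|>3L$ contributes $O(L^{-1})$, because $U$ is bounded in $L^4$. Also
$J_p\lesssim L$ by Lemma \ref{Lp}. By \eqref{alpha} and H\"older's
inequality, $J_3\leq J_4^\alpha J_p^{1-\alpha}\lesssim L^{1-4\alpha/9}$.
\end{proof}

\subsection{Decay of the backward free evolution}

\begin{proposition}\label{decay}
There is $\delta>0$ such that, for every $M$,
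\[
\|e^{-i\tau\omega}P_{\leq M}\vec U(t)\|_\infty
\leq C_M\jb\tau^{-1-\delta}\qquad\text{for all }t,\tau\geq0 .
\]
\end{proposition}

\begin{proof}
We have $\|P_{\leq M}g\|_\infty\lesssim M^2\|g\|_{\dot H^{s_c-1}}$, so we
may assume $\tau\geq1$. By (a) and \eqref{norad},
$e^{-it'\omega}\vec U(t')\rightharpoonup0$ in $\dot H^{s_c-1}$ as
$t'\to\infty$. Apply $e^{-i\tau\omega}$ to \eqref{duhM}, evaluate at a
point $x_0$, and let $t'\to\infty$. With $t_0=t-\tau$ this gives
\begin{equation}\label{tail}
\big|e^{-i\tau\omega}P_{\leq M}\vec U(t)\big|(x_0)\leq\int_\tau^\infty
\big|e^{-i\sigma\omega}P_{\leq M}(U^3)(t_0+\sigma)\big|(x_0)\,d\sigma .
\end{equation}

If $m>0$ or $d\geq6$, the integrand is $O_M(\sigma^{-5/2})$, since $U^3$
is bounded in $L^1$. Here we use Lemma \ref{disp}(ii) when $m>0$, and
Lemma \ref{disp}(i) summed over $N\leq M$ when $m=0$. So $\delta=\frac12$
works.

Let $m=0$ and $d=5$. For $N\leq M$ we have $\jb{Ns}\gtrsim_MN\jb s$.
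Summing Lemma \ref{disp}(iii) over $N\leq M$, we see that the kernel of
$e^{-i\sigma\omega}P_{\leq M}$ is
$O_M(\sigma^{-2}\jb{\sigma-|y|}^{-2})$. By Lemma \ref{flux}, the interval
$[L,2L]$ contributes $O_M(L^{-1-4\alpha/9})$ to \eqref{tail}. Summing
over $L=2^j\tau$, $j\geq0$, proves the claim with $\delta=4\alpha/9$.
\end{proof}

\section{Extinction of nonradiative solutions}

\begin{proposition}\label{liouville}
If $m\geq0$ and $\eta\leq\eta_1(B)$, then $\mathcal N(m,B,\eta)=\{0\}$.
\end{proposition}

\begin{proof}
{\bf Step 1: the energy is finite.}
Fix $M$ and $T>0$, and set
\[
R(t)=e^{i(t-T)\omega}P_{\leq M}\vec U(T),\qquad Z=\vec U-R .
\]
Then $\partial_tZ=i\omega Z+iU^3$ and $Z(T)=P_{>M}\vec U(T)$, so that
$\|Z(T)\|_2^2\leq B^2M^{4-d}$. Let $K\geq2M$. By \eqref{duhM},
$P_{\leq K}Z$ is Lipschitz from $[0,T]$ to $L^2$. Its imaginary part is
$-\dot U_K-\im R$, and therefore
\[
\frac d{dt}\Big(\tfrac12\|P_{\leq K}Z\|_2^2+\tfrac14\|U_K\|_4^4\Big)
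=\int F_K\dot U_K\,dx-\int U^3\im R\,dx .
\]
Let $K\to\infty$ and use \eqref{moll}. For $0\leq t\leq T$ we obtain
\begin{equation}\label{identity}
\Big[\tfrac12\|Z\|_2^2+\tfrac14\|U\|_4^4\Big]_t^T
=-\int_t^T\!\!\int U^3\im R\,dx\,ds .
\end{equation}
By Proposition \ref{decay}, $\|R(s)\|_\infty\leq C_M\jb{T-s}^{-1-\delta}$
for $s\leq T$. Hence
\[
\tfrac12\|Z(t)\|_2^2+\tfrac14\|U(t)\|_4^4\leq B^2M^{4-d}+\Phi_M(T),
\]
where
\[
\Phi_M(T)=\tfrac14\|U(T)\|_4^4
+C_M\int_0^T\jb{T-s}^{-1-\delta}\|U(s)\|_3^3\,ds .
\]
For fixed $t$, $Z(t)\to\vec U(t)$ uniformly in $x$ as $T\to\infty$. By
Fatou's lemma,
\begin{equation}\label{key}
\int\en(t)\,dx=\tfrac12\|\vec U(t)\|_2^2+\tfrac14\|U(t)\|_4^4
\leq B^2M^{4-d}+\liminf_{T\to\infty}\Phi_M(T).
\end{equation}
The function $\Phi_M$ is bounded. So the energy of $U$ is bounded on
$[0,\infty)$.

{\bf Step 2: the potential energy tends to zero in the mean.}
We use Morawetz's multiplier \cite{Mo} in the smooth form
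$\nabla a\cdot\nabla U+\frac12U\Delta a$, with $a=\jb x$. The resulting
identity, justified by \eqref{moll}, is
\begin{multline*}
-\frac d{dt}\int\dot U\Big(\nabla a\cdot\nabla U
+\tfrac12U\Delta a\Big)dx\\
=\int\Big(\nabla^2a(\nabla U,\nabla U)-\tfrac14U^2\Delta^2a
+\tfrac14U^4\Delta a\Big)dx .
\end{multline*}
Here $\nabla^2a\geq0$, $\Delta^2a\leq0$ and $\Delta a\simeq\jb x^{-1}$.
By Hardy's inequality, the integral on the left is bounded by a multiple
of the energy. Thus
\begin{equation}\label{mor}
\int_0^\infty\!\!\int\frac{U^4}{\jb x}\,dx\,dt<\infty .
\end{equation}
Since the energy is bounded, \eqref{local} extends to bounded Lipschitz
$\psi$. Take $\psi=h(|x|-t)$ with $h$ nondecreasing; then
$\int\psi\,\en\,dx$ is nonincreasing. It follows that
\[
\int_{|x|>2t}U^4(t)\,dx\leq4\int_{|x|>t-1}\en(0)\,dx\longrightarrow0
\qquad(t\to\infty).
\]
Therefore, by \eqref{mor} and dominated convergence, as $L\to\infty$,
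\[
\mu(L):=\frac1L\int_0^L\|U(t)\|_4^4\,dt
\leq o(1)+\int_0^L\frac{\jb{2t}}L\int\frac{U^4}{\jb x}\,dx\,dt
\longrightarrow0 .
\]

{\bf Step 3: the energy is zero.}
By Lemma \ref{Lp} and \eqref{alpha},
$\|U(t)\|_3^3\lesssim\|U(t)\|_4^{4\alpha}$. Fubini's theorem and Jensen's
inequality give
\[
\frac1L\int_0^L\Phi_M(T)\,dT\lesssim_M\mu(L)+\mu(L)^\alpha
\longrightarrow0 .
\]
So $\liminf_{T\to\infty}\Phi_M(T)=0$ for every $M$. Since $d>4$, letting
$M\to\infty$ in \eqref{key} gives $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta=\min\{\eta_0(A),\eta_1(2A)\}$. Propositions \ref{extract} and
\ref{liouville} show that $\|u\|_{W([0,T_+))}<\infty$. By Lemma
\ref{cont}, $T_+=\infty$ and $u$ scatters as $t\to+\infty$. The same
argument applied to $u(-t,x)$ handles negative times.
\end{proof}

\end{document}
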